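\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\ZZ}{\mathbb Z}
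\newcommand{\Db}{\mathsf D^{\rm b}}
\newcommand{\Kb}{\mathsf K^{\rm b}}
\newcommand{\tw}{\mathsf t}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}

\begin{document}

\title{Tilting-connected trivial extension algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Aihara, representation-finite symmetric algebras are tilting-connected. We remove the finiteness hypothesis for trivial extensions of piecewise hereditary algebras. Every connected algebra of this kind, tame or wild, is tilting-connected, except for the trivial extensions of the generalized Kronecker algebras. We also describe all tilting complexes in the representation-infinite case.
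\end{abstract}
\maketitle

\section{Introduction}

The algebras in a derived equivalence class are the endomorphism algebras of the tilting complexes over any one of them. Over a symmetric algebra, each indecomposable summand of a tilting complex can be exchanged by mutation \cite{AI}. The algebra is called \emph{tilting-connected} if any two basic tilting complexes are joined by a finite sequence of such irreducible mutations. In that case all derived equivalences are assembled from elementary ones.

Aihara asked which symmetric algebras have this property, and proved that the representation-finite ones do \cite{Ai}. His theorem has analogues for representation-finite self-injective algebras \cite{CKL} and for preprojective algebras of Dynkin type \cite{AM}. It has been extended to Brauer graph algebras with nonsingular Cartan matrix \cite{AAC}, to algebras of dihedral, semidihedral and quaternion type \cite{EJR}, and to symmetric algebras of tubular type with nonsingular Cartan matrix \cite{AHMW}. All these algebras are tilting-discrete: up to shift, they have only finitely many basic tilting complexes of each length. In the other direction, Aihara, Grant and Iyama found that the trivial extension of the Kronecker algebra is not tilting-connected. See \cite{Ai2} for the generalized Kronecker algebras, and \cite{D} for other failures of transitivity.

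The basic examples in Aihara's theorem are the trivial extensions $T(kQ)=kQ\ltimes D(kQ)$ of Dynkin quivers. For any other quiver tilting-discreteness fails, and we are led to the following problem.

\begin{question}\label{question}
For which acyclic quivers $Q$ is $T(kQ)$ tilting-connected? More generally, for which piecewise hereditary algebras $\Lambda$ is $T(\Lambda)$ tilting-connected?
\end{question}

Here $\Lambda$ is \emph{piecewise hereditary} if it is derived equivalent to a hereditary abelian category. Examples are the hereditary, tilted, canonical and quasi-tilted algebras. We answer Question \ref{question} completely.

\begin{theorem}\label{main}
Let $\Lambda$ be a connected piecewise hereditary algebra over an algebraically closed field, and let $A$ be an algebra derived equivalent to $T(\Lambda)$. Then $A$ is tilting-connected if and only if $\Lambda$ is not derived equivalent to an $m$-Kronecker algebra with $m\geq2$.
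\end{theorem}

The Dynkin case is contained in \cite{Ai}, and we take it from there. The remaining cases include all wild quivers and all wild canonical algebras. In these remaining cases we also show that every tilting complex comes from a tilting object of a hereditary category by spherical twists and a shift (Theorem \ref{classification}). Aihara's question for arbitrary symmetric algebras stays open.

The sections are arranged as follows.

In Section \ref{sec:frames} we show that every tilting complex lies in a copy of the derived category of $\Lambda$, which we call a frame (Proposition \ref{frame exists}). Within one frame we can mutate by a theorem of Fu and Geng \cite{FG}.

In Section \ref{sec:twists} we realize the shift and the spherical twists by irreducible mutations (Proposition \ref{reachable}). Only this step excludes the Kronecker algebras.

In Section \ref{sec:CY} we use spherical twists to move objects of certain $2$-Calabi--Yau categories into a heart (Theorem \ref{reduction}). Shortening a complex by tilting or twisting is the method of \cite{Ai,IU,BDL,HW}. The difficulty here is to make the process stop, and we do this with the Zariski decomposition, in the form given by Bauer \cite{Ba}. The idea of measuring a complex by harmonic extension across Dynkin subdiagrams should be compared with the harmonic heights of \cite{O}; no result of that paper is used.

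In Section \ref{sec:main} we compare an arbitrary frame with the standard one and deduce Theorem \ref{main}.

\medskip
{\bf Notation.}
The field $k$ is algebraically closed, of any characteristic, and $D=\Hom_k(-,k)$. Modules are finitely generated right modules, and tilting objects are basic. We write $\Hom^*(X,Y)=\bigoplus_p\Hom(X,Y[p])$ and $\hom=\dim\Hom$, and $\chi$ denotes the Euler form. A heart is the heart of a bounded t-structure, and $\langle-\rangle$ denotes extension closure. We write $T\sim T'$ if $T$ and $T'$ are joined by irreducible mutations.

\section{Tilting complexes and frames}\label{sec:frames}

\subsection{Preliminaries}

Tilting-connectedness is a derived invariant, and derived equivalent algebras have derived equivalent trivial extensions \cite{Ri}. By \cite{H2}, a connected piecewise hereditary algebra is derived equivalent to a path algebra or to a weighted projective line. Lines with at most two weighted points are derived equivalent to path algebras. Leaving aside the Dynkin case, we may therefore work under the following assumption.

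\begin{assumption}
The pair $(\cH,V)$ is one of the following.
\begin{enumerate}
\item[(Q)] $Q$ is a connected acyclic non-Dynkin quiver and $V=kQ$. The category $\cH\subseteq\Db(\md kQ)$ is the additive closure of the regular modules and the Auslander--Reiten component $\ZZ Q$ containing $V$.
\item[(X)] $\cH=\coh\XX$ for a weighted projective line with weights $p_1,\dots,p_r\geq2$, where $r\geq3$, and $V=\bigoplus_{0\leq\vec x\leq\vec c}\cO(\vec x)$.
\end{enumerate}
We put $B=\End(V)$, $A=T(B)$ and $\cD=\Db(\cH)=\Db(\md B)$, and let $n$ be the number of simple $B$-modules.
\end{assumption}

In both cases $\cH$ is a connected hereditary abelian category without nonzero projectives, $\tau\cH=\cH$, and $\tau[1]$ is the Serre functor of $\cD$. So the next theorem applies.

\begin{theorem}[{\cite[Theorem 1.1]{FG}, \cite[Proposition 3.6]{HU}}]\label{FG}
Any two tilting objects of $\cH$ are joined by a sequence of tilting objects in which neighbours have the form $X\oplus M$ and $Y\oplus M$, with $X,Y$ indecomposable and with an exact sequence $0\to X\to M'\to Y\to0$, $M'\in\add M$.
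\end{theorem}

We grade $A$ by putting $DB$ in degree $1$, and write $X(j)_i=X_{i+j}$. Let $\cP\subseteq\Db(\gr A)$ be the category of graded perfect complexes. We have the functor $\iota=-\otimes^{\mathbf L}_BA:\cD\to\cP$ and the inclusion $\kappa:\cD\to\Db(\gr A)$ in degree $0$. They are related by triangles
\begin{equation}\label{triangle}
\kappa(\tau X[1])(-1)\to\iota X\to\kappa X\to .
\end{equation}
Happel's theorem \cite{H1}, valid for any algebra of finite global dimension, says that $\kappa$ induces an equivalence $\cD\simeq\Db(\gr A)/\cP$. We identify these categories and call the quotient functor $\pi$. By \eqref{triangle}, the degree shift $(1)$ acts on objects of $\cD$ as $\tau[2]$.

There are two ways to discard the grading. One is the forgetful functor $\cP\to\Kb(\proj A)$, which we suppress from the notation. For the other, regard $A$ as a dg algebra with zero differential and with $DB$ in cohomological degree $2$. Its perfect derived category $\cC$ is $2$-Calabi--Yau. Totalization gives a functor $F:\cP\to\cC$ with
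\begin{equation}\label{orbit}
\Hom_\cC(FX,FY)=\bigoplus_{j\in\ZZ}\Hom_\cP(X,Y\{j\}),\qquad\text{where }\{j\}:=(j)[-2j].
\end{equation}
If $X,Y$ are indecomposable and $FX\simeq FY$, then $X\simeq Y\{j\}$ for some $j$, because $\End(X)$ is local.

Let $E\in\cD$ be exceptional. Then $\iota E$ is $0$-spherical in $\Kb(\proj A)$, and $F\iota E$ is $2$-spherical in $\cC$. Both spherical twists \cite{ST} are induced by the autoequivalence
\[
\sigma_E(X)=\operatorname{cone}\Big(\bigoplus_{j,p}\Hom(\iota E(j)[p],X)\otimes\iota E(j)[p]\to X\Big)
\]
of $\cP$. Let $G$ be the group generated by all $\sigma_E$. We have
\begin{equation}\label{twist}
\sigma_E(\iota E)\simeq\iota E(-1)[1],\qquad \sigma_E(\iota X)\simeq\iota L_EX\quad\text{if }\Hom^*(X,E)=0,
\end{equation}
where $L_EX$ is the cone of $\mathbf R\!\Hom(E,X)\otimes E\to X$. In particular
\begin{equation}\label{conjugate}
\sigma_{L_EE'}\simeq\sigma_E\sigma_{E'}\sigma_E^{-1}\quad\text{for an exceptional pair }(E,E').
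\end{equation}

\subsection{Frames}

The properties of $\iota$ that we need are collected in a definition.

\begin{definition}
A \emph{frame} is a fully faithful triangle functor $\iota':\cD\to\cP$ such that
\begin{enumerate}
\item[(F1)] $\Hom(\iota'X,\iota'Y(1))\simeq D\Hom(Y,X)$, and $\Hom(\iota'X,\iota'Y(j))=0$ for $j\neq0,1$;
\item[(F2)] the objects $\iota'X(j)$ generate $\cP$ as a triangulated category.
\end{enumerate}
\end{definition}

The functor $\iota$ is a frame, and $G$ acts on frames. By \eqref{orbit}, every frame satisfies
\begin{equation}\label{CY hom}
\Hom_\cC(F\iota'X,F\iota'Y[p])\simeq\Hom(X,Y[p])\oplus D\Hom(Y,X[2-p]).
\end{equation}

\begin{lemma}\label{in a frame}
Let $\iota'$ be a frame and let $U,U'$ be tilting objects of $\cH$. Then $\iota'U$ and $\iota'U'$ are tilting complexes over $A$, and $\iota'U\sim\iota'U'$.
\end{lemma}
\begin{proof}
The first assertion follows from (F1) and (F2). For the second we may assume that $U,U'$ are neighbours as in Theorem \ref{FG}. In the triangle $\iota'X\to\iota'M'\to\iota'Y\to$ of $\Kb(\proj A)$, the first map is a left $\add\iota'M$-approximation since $\Hom(\iota'Y,\iota'M[1])=0$. It is minimal since $\iota'Y$ is indecomposable and is not in $\add\iota'M$.
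\end{proof}

The next result adapts to tilting complexes the stable invariance of trivial extensions of tilted algebras (cf.\ \cite{PX}).

\begin{proposition}\label{frame exists}
Every tilting complex $T$ over $A$ is isomorphic to $\iota'U$ for a frame $\iota'$ and a tilting object $U$ of $\cH$. Moreover $\iota'$ can be chosen so that
\begin{enumerate}
\item[{\rm(F3)}] $[F\iota'X]=[F\iota X]$ in $K_0(\cC)$ whenever $\tau X\simeq X$.
\end{enumerate}
\end{proposition}
\begin{proof}
Tilting complexes over a finite dimensional graded algebra are gradable \cite{Ro}. Choose a grading on each indecomposable summand of $T$. Then the symmetric algebra $A'=\End(T)$ is graded, and there is an equivalence $\Phi:\Db(\gr A')\to\Db(\gr A)$ which commutes with $(1)$ and sends $A'$ to $T$. Since $(1)$ is the Serre functor of $\cP$, we have isomorphisms $A'_j\simeq DA'_{1-j}$ of $A'_0$-bimodules.

Let $S'_1,\dots,S'_n$ be the simple $A'$-modules, placed in degree $0$. The objects $X_i=\pi\Phi S'_i$ are indecomposable, so each lies in a shift of $\cH$. As $(1)$ acts by $\tau[2]$, we can regrade the summands of $T$ so that each $X_i$ lies in $\cH$ or in $\cH[1]$. For $p\geq1$ we have
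\[
\Ext^p_{\gr A'}(S'_a,S'_b(j))\simeq\Hom_\cD(X_a,\tau^jX_b[2j+p]),
\]
and this vanishes if $2j+p\geq3$. Taking $p=1$, we see that $A'$ has no arrows of negative degree. Hence $A'=T(B')$ with $B'=A'_0$. Taking $j=0$, we see that $B'$ has global dimension at most $2$.

By Happel's theorem, $\pi\Phi$ induces an equivalence $\Db(\md B')\simeq\cD$, by which we identify the two categories. Then $\iota'=\Phi(-\otimes^{\mathbf L}_{B'}A')$ is a frame, and $T=\iota'U$ for the object $U$ corresponding to $B'$. Every indecomposable $B'$-module lies in $\cH$ or $\cH[1]$, since the simple ones do. This applies to the summands of $U$ and to those of the injective module $\tau U[1]$. Therefore $U\in\cH$.

Finally let $\tau X\simeq X$, and let $q$ denote the action of $(-1)$ on Grothendieck groups. Let $\kappa'X$ be the image under $\Phi$ of $X\in\Db(\md B')$ placed in degree $0$. By \eqref{triangle} for $A$ and for $A'$,
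\[
[\iota'X]-[\iota X]=(1-q)([\kappa'X]-[\kappa X])\quad\text{in }K_0(\gr A).
\]
The last factor comes from $K_0(\cP)$, because $\pi\kappa'X\simeq\pi\kappa X$. The map $K_0(\cP)\to K_0(\gr A)$ is injective, because the graded Cartan matrix of $A$ is invertible at $q=0$. So $[\iota'X]-[\iota X]$ lies in $(1-q)K_0(\cP)$, which $F$ annihilates.
\end{proof}

\section{Spherical twists as iterated mutations}\label{sec:twists}

Autoequivalences of $\Kb(\proj A)$ preserve the relation $\sim$. So those $f$ with $fA\sim A$ form a group $\Gamma$. This section is devoted to the following result.

\begin{proposition}\label{reachable}
If $n\geq3$, then $\Gamma$ contains the shift $[1]$ and the twist $\sigma_E$ for every exceptional object $E$ of $\cD$.
\end{proposition}

Order the indecomposable summands of $V$ as an exceptional sequence $(V_1,\dots,V_n)$. Perpendicular categories in this section are taken in $\cD$ with respect to $\Hom^*$. We say that a thick subcategory $\cW$ is \emph{of module type} if $\cW\cap\cH$ is equivalent to the module category of a finite dimensional hereditary algebra.

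\begin{lemma}\label{module type}
If $V'$ is a nonzero summand of $V$, then $V'^\perp$ is of module type.
\end{lemma}
\begin{proof}
Over a hereditary algebra, the perpendicular category of an exceptional sequence of modules is again the module category of a hereditary algebra \cite{GL}. So it suffices to treat the last indecomposable summand $E$ of $V'$.

In case (Q), almost all indecomposable preprojective and preinjective modules are sincere. Hence $E^\perp$ contains only finitely many vertices of $\ZZ Q$. For $m\gg0$ we get $\tau^{-m}(E^\perp\cap\cH)=(\tau^{-m}E)^\perp\cap\md kQ$, and \cite{GL} applies.

In case (X) we may tensor by a line bundle and assume $E=\cO(\vec c)$. The other summands of $V$ form a tilting object of $E^\perp$. They embed in $E$, so they are projective in $E^\perp\cap\cH$.
\end{proof}

\begin{lemma}\label{two tilting}
Let $\cW$ be generated by an exceptional sequence of length $\ell\in\{1,2\}$, and assume that $\cW$ and $\cW^\perp$ are of module type. Let $(E_1,\dots,E_\ell)$ be the exceptional sequence of indecomposable projectives of $\cW\cap\cH$. Then $\sigma_{E_1}\cdots\sigma_{E_\ell}[-1]\in\Gamma$.
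\end{lemma}
\begin{proof}
Let $P$ and $I$ be the basic projective generator and injective cogenerator of $\cW\cap\cH$, and let $P'$ and $I'$ be those of $\cW^\perp\cap\cH$. The object $N=\tau^{-1}I'$ generates ${}^\perp\cW$. For $Y\in\cW^\perp$ we have $\Hom(N,Y)\simeq D\Hom(Y,I'[1])\simeq\Hom(P'[1],Y)$. So there is a triangle $N_0\to N\to P'[1]\to$ with $N_0\in\cW$. It gives
\[
\Hom(P,N[p])\simeq\Hom(P,N_0[p])\simeq D\Hom(N_0[p],I)\simeq D\Hom(P'[p],I).
\]
The left end vanishes for $p<0$ and the right end for $p>0$. Also $\Hom^*(N,P)=0=\Hom^*(I,P')$. Hence $P\oplus N$ and $I\oplus P'$ are tilting objects of $\cH$.

Put $\beta=\sigma_{E_1}\cdots\sigma_{E_\ell}$ and forget the grading. By \eqref{twist} we have $\beta\iota N\simeq\iota P'[1]$. We claim that $\beta\iota P\simeq\iota I[1]$. For $\ell=1$ this is \eqref{twist}. For $\ell=2$, the indecomposable injectives are $I_2=L_{E_1}E_2$ and $I_1=L_{I_2}E_1$. Thus $\beta\iota E_2\simeq\iota I_2[1]$. Since $\beta\simeq\sigma_{I_2}\sigma_{E_1}$ by \eqref{conjugate}, also $\beta\iota E_1\simeq\iota I_1[1]$.

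So $\beta[-1]$ sends $\iota(P\oplus N)$ to $\iota(I\oplus P')$. Both are connected to $A=\iota V$ by Lemma \ref{in a frame}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reachable}]
The two lemmas, applied to $\thick V_i$, give $\sigma_{V_i}[-1]\in\Gamma$ for all $i$. Every exceptional object belongs to a full exceptional sequence, and the braid group acts transitively on these up to shifts \cite{CB,M}. By \eqref{conjugate} we obtain $\sigma_E[-1]\in\Gamma$ for every exceptional $E$.

Now take $\cW=\thick(V_1\oplus V_2)=(V_3\oplus\dots\oplus V_n)^\perp$. As $n\geq3$, Lemma \ref{module type} applies to both $\cW$ and $\cW^\perp$. So $\Gamma$ contains $\sigma_{E_1}\sigma_{E_2}[-1]$ by Lemma \ref{two tilting}. It contains $\sigma_{E_1}\sigma_{E_2}[-2]$ by the first paragraph. Hence it contains $[1]$, and then every $\sigma_E$.
\end{proof}

\section{Hearts in $2$-Calabi--Yau categories}\label{sec:CY}

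\subsection{Hearts attached to Dynkin subdiagrams}

In this section only, $\cC$ denotes a $2$-Calabi--Yau category with a heart $\cA$ and a homomorphism $d:K_0(\cC)\to\ZZ^I$ of one of the following two kinds. We write $\tw_S$ for the twist along a spherical object $S$.
\begin{enumerate}
\item[(L)] $\cC$ is algebraic and Hom-finite, and $\cA$ is a length category with finitely many simple objects $S_i$ $(i\in I)$, all spherical. The map $d$ is the dimension vector. The group $G_\cC$ is generated by the $\tw_{S_i}$.
\item[(S)] $Z=\bigcup_{i\in I}C_i$ is a tree of $(-2)$-curves on a smooth quasi-projective surface with trivial canonical bundle. The category $\cC$ consists of the bounded coherent complexes supported on $Z$, and $\cA$ consists of the sheaves. The map $d$ is the support cycle. The group $G_\cC$ is generated by the twists along all $\cO_{C_i}(m)$.
\end{enumerate}
In both cases $d\geq0$ on $\cA$, and $\chi(X,Y)=(dX,dY)$ for the form on $\ZZ^I=\bigoplus\ZZ\alpha_i$ given by a symmetric generalized Cartan matrix. We call $J\subseteq I$ \emph{Dynkin} if this form is positive definite on $\ZZ^J$. We denote its Weyl group by $W_J$.

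\begin{lemma}\label{Laufer}
In case {\rm(S)}, let $J$ be connected and Dynkin, with fundamental cycle $\Delta$, and let $i\in J$. Then $\cO_\Delta$ is obtained from $\cO_{C_i}$ by inverse twists along sheaves $\cO_{C_j}(-1)$ with $j\in J$.
\end{lemma}
\begin{proof}
One passes from $C_i$ to the highest root $\Delta$ by steps $Y\mapsto Y+C$ with $C\cdot Y=1$. We have $\Hom(\cO_Y,\cO_C(-1))=0$. Also $\Hom(\cO_C(-1),\cO_Y)=0$, since the largest $\cO_C$-submodule of $\cO_Y$ is $0$ or $\cO_C(C-Y)=\cO_C(-3)$. As the Euler form is $-1$, the space $\Hom^*(\cO_Y,\cO_C(-1))$ is spanned by the nonsplit extension $\cO_{Y+C}$. Hence $\cO_{Y+C}\simeq\tw^{-1}_{\cO_C(-1)}\cO_Y$.
\end{proof}

For a Dynkin subset $J$ we now define \emph{$J$-hearts} $\cB$, each with a finite set $\Sigma$ of simple objects. In case (L) we take $\cB=\cA$ and $\Sigma=\{S_j\mid j\in J\}$.

In case (S), let $f$ be the contraction of $Z_J=\bigcup_{j\in J}C_j$ and let $\cL$ be a line bundle. The sheaves $K\in\cA$ with $R^1f_*(K\otimes\cL)=0$ form a torsion class. We let $\cB\subseteq\langle\cA[1],\cA\rangle$ be the corresponding tilt, which is the heart ${}^0\mathrm{Per}\otimes\cL^{-1}$ of \cite{V} restricted to $\cC$. By \cite[Section 3.5]{V}, its objects supported on $Z_J$ form a Serre subcategory of finite length. We take for $\Sigma$ the simple objects of this subcategory, which are
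\[
S_j=\cO_{C_j}(-1)\otimes\cL^{-1}\quad(j\in J)\qquad\text{and}\qquad\omega_\Delta\otimes\cL^{-1}[1],
\]
where $\Delta$ runs over the fundamental cycles of the components of $J$. The Euler form on $\ZZ^\Sigma$ is that of the affine diagrams of these components. Their minimal imaginary roots are classes of points. For $\cL$ sufficiently ample, $\cB$ contains any given finite set of objects of $\cA$.

In both cases the objects of $\Sigma$ are spherical and their twists lie in $G_\cC$. In case (S) this follows by dualizing Lemma \ref{Laufer} and tensoring with $\cL^{-1}$. Put $\cS=\langle\Sigma\rangle=\cB\cap\thick\Sigma$. Then $\cB\cap\cA[1]\subseteq\cS$ and $d\cS\subseteq\ZZ^J$. For $J=\emptyset$ we have $\cB=\cA$. We call $K\in\cB$ \emph{clean} if $\Hom(\cS,K)=0$.

For a sequence $R_1,R_2,\dots$ in $\Sigma$, put
\[
h_m=\tw_{R_m}\cdots\tw_{R_1},\qquad E_m=h_{m-1}^{-1}R_m,\qquad\cF_m=\langle E_1,\dots,E_m\rangle.
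\]
The sequence is \emph{reduced} if it is a reduced word in the Weyl group of $\ZZ^\Sigma$.

\begin{lemma}\label{green}
\begin{enumerate}[{\rm(1)}]
\item The sequence $R_1,\dots,R_m$ is reduced if and only if $E_1,\dots,E_m\in\cS$. In that case $\cF_m$ is a torsion-free class in $\cB$, we have $h_m^{-1}\cB=\langle\cF_m[1],{}^\perp\cF_m\rangle$, and $h_m^{-1}\Sigma\subseteq\cS\cup\cS[1]$.
\item For a reduced sequence, finite or infinite, there is $w\in W_J$ such that all $w(dE_m)$ are positive roots.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $R\in\Sigma$. If $K\in\cB$ and $\Hom(K,R)=0$, then $\Hom(R,K[2])=0$ and $\Hom(R,K)\otimes R\to K$ is injective, so $\tw_RK\in\cB$. Since $\tw_R(R[1])=R$, the heart $\tw_R^{-1}\cB$ is the simple tilt $\langle R[1],{}^\perp R\rangle$. Thus $h_m^{-1}\cB$ is the tilt of $h_{m-1}^{-1}\cB$ at its simple object $E_m$.

As long as the $E_i$ lie in $\cB$, these tilts compose to the tilt of $\cB$ at $\cF_m$. A simple object of this tilt lies in $\cB$ or in $\cB[1]$. So $E_{m+1}$ lies in $\cS$ or in $\cS[1]$, according to the sign of its class in $\ZZ^\Sigma$. This class is a positive root exactly when the word remains reduced.

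(2) Only case (S) needs proof. Identify $\ZZ^J$ with the span of the $[S_j]$. Then $[E_i]=dE_i+c_i\delta_i$, where $c_i\geq0$ and $\delta_i$ is a minimal imaginary root. The linear form $\operatorname{length}\circ h_m$ on $\ZZ^\Sigma$ is negative on $[E_1],\dots,[E_m]$ and positive on each $\delta_i$. So it is negative on the roots $dE_1,\dots,dE_m$, which therefore lie in one positive system of $J$. There are only finitely many positive systems, so one of them works for all $m$.
\end{proof}

The dual of (1) holds for inverse twists and torsion classes.

\begin{lemma}\label{chamber}
For each $w\in W_J$ there are a product $g_w$ of the $\tw_{S_j}^{-1}$ $(j\in J)$ and a torsion class $\cT_w\subseteq\cS$ of $\cB$ such that $d\circ g_w=w\circ d$ and $g_w^{-1}\cA=\langle\cT_w^\perp,\cT_w[-1]\rangle$.
\end{lemma}
\begin{proof}
Define $g_w$ by a reduced word for $w$. By the dual of Lemma \ref{green}(1), we have $g_w^{-1}\cB=\langle\cT^\perp,\cT[-1]\rangle$ for a torsion class $\cT\subseteq\langle S_j\mid j\in J\rangle$. Then
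\[
g_w\cT[-1]\subseteq\cB\cap\thick(S_j\mid j\in J)\subseteq\cA,\qquad g_w(\cT^\perp)\subseteq\cB.
\]
Hence $g_w\cB\subseteq\langle\cA[1],\cA\rangle$. This says that $g_w^{-1}\cA$ is the tilt of $\cB$ at the torsion class $\cT_w=\cB\cap g_w^{-1}\cA[1]$. For $K\in\cT_w$, the functor $g_w$ sends the $\cT$-torsion-free quotient of $K$ into $\cB\cap\cA[1]\subseteq\cS$. So $K\in\cS$.
\end{proof}

For $M\in\cB$ we denote by $M_w$ its largest subobject in $\cT_w$. Thus $g_w(M/M_w)\in\cA$.

\begin{lemma}\label{cleaning}
Let $M,K\in\cB$ with $\Hom(M,K)=0$. In case {\rm(S)} assume one of the following:
\begin{enumerate}[{\rm(a)}]
\item $M$ and $K$ lie in $\cA$, and the support of $M$ contains $Z_J$;
\item for every $w\in W_J$, the support of $g_w(M/M_w)$ contains $Z_J$.
\end{enumerate}
Then there is a reduced sequence $R_1,\dots,R_m$ such that $\Hom(M,\cF_m)=0$ and $h_mK_m$ is clean. Here $K_m$ is the largest subobject of $K$ in ${}^\perp\cF_m$.
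\end{lemma}
\begin{proof}
Start with the empty sequence. If $h_mK_m$ is not clean, choose a subobject $R_{m+1}\in\Sigma$ of it. Then $\Hom(E_{m+1},K_m)\neq0$, so $E_{m+1}\notin\cS[1]$, and the sequence remains reduced.

Let $N\in\cB$ satisfy $\Hom(N,K)=0$. Inductively $N$ lies in ${}^\perp\cF_m\subseteq h_m^{-1}\cB$, and so
\[
\Hom(N,E_{m+1})\subseteq\Hom(N,K_m)\subseteq\Hom(N,K)=0.
\]
In particular $\Hom(M,\cF_m)=0$ for all $m$. It remains to see that the process stops. In case (L) it does because $W_J$ is finite.

Suppose that it does not stop in case (S). We first choose $w$ with $E_m\in\cT_w^\perp$ for all $m$. Under (a), take $w=1$ and apply the previous paragraph to $N\in\cT_1$. Under (b), take $w$ from Lemma \ref{green}(2). Then $w\circ d$ is nonnegative and nonzero on each nonzero object of $\cF_m$, and it is nonpositive on $\cT_w$. As $\cF_m$ is closed under subobjects, $\cF_m\subseteq\cT_w^\perp$.

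Thus $E'_m=g_wE_m$ is a sheaf supported on $Z_J$. The sheaf $M'=g_w(M/M_w)$ has support containing $Z_J$, and $\Hom(M',E'_m)=0$. In particular $E'_m$ is pure. The cycles $dE'_m$ are roots of $J$, while the classes $[E_m]$ are distinct positive affine roots. So the Euler characteristics of the $E'_m$ tend to $+\infty$.

Fix an ample line bundle $\cL_0$ and an integer $a$. For large $m$ there is a nonzero map $\cL_0^a\to E'_m$. Its image is $\cO_Y\otimes\cL_0^a$ for a divisor $0<Y\leq dE'_m$, and this contains $\cO_C(C-Y)\otimes\cL_0^a$ for a component $C$ of $Y$. There are only finitely many possible pairs $(Y,C)$, and $M'|_C$ has a line bundle as a quotient. So if $a$ was chosen large enough, then $\Hom(M',E'_m)\neq0$. This is a contradiction.
\end{proof}

\subsection{Moving an object into a heart}

We use the following form of the Zariski decomposition (cf.\ \cite{Ba}). Vectors are compared coordinatewise.

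\begin{lemma}\label{Zariski}
Let $x\in\ZZ^I_{\geq0}$. Among the real vectors $z$ with $0\leq z\leq x$ and $(z,\alpha_i)\leq0$ for all $i\in I$, there is a greatest one, $z(x)$. Put $J(x)=\{i\mid z(x)_i<x_i\}$.
\begin{enumerate}[{\rm(1)}]
\item $J(x)$ is Dynkin, and $(z(x),\alpha_j)=0$ for $j\in J(x)$. In particular $z(x)$ is rational, with denominators bounded independently of $x$.
\item If $x'\in\ZZ^I_{\geq0}$ agrees with $x$ outside $J(x)$, then $z(x')\leq z(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vectors in question form a compact set which contains $0$ and is closed under coordinatewise maxima. So $z=z(x)$ exists. Write $J=J(x)$.

(1) If $(z,\alpha_j)<0$ for some $j\in J$, we could increase $z_j$. If $J$ were not Dynkin, there would be a nonzero $v\geq0$ supported on $J$ with $(v,\alpha_i)\leq0$ for all $i$, and we could add a small multiple of $v$ to $z$. The denominators of $z$ divide the Cartan determinant of $J$.

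(2) The vector $u=z-z(x')$ is nonnegative outside $J$, and $(u,\alpha_j)\geq0$ for $j\in J$. So its part $u_J$ supported on $J$ satisfies $(u_J,\alpha_j)\geq0$ for $j\in J$. The inverse Cartan matrix of $J$ has nonnegative entries, so $u_J\geq0$.
\end{proof}

For any heart and any $Y\in\cC$ there is a spectral sequence
\[
E_2^{p,q}=\bigoplus_i\Hom(H^iY,H^{i+q}Y[p])\ \Longrightarrow\ \Hom(Y,Y[p+q]).
\]
By the Calabi--Yau property only the columns $p=0,1,2$ occur. So, as in \cite{IU},
\begin{equation}\label{spectral}
E_2^{1,q}=E_\infty^{1,q}\quad\text{for all }q.
\end{equation}

We call a nonzero object \emph{connected} if it is not of the form $X'\oplus X''$ with $X',X''\neq0$ and $\Hom^*(X',X'')=0$. Here is the main result of the section.

\begin{theorem}\label{reduction}
Let $X\in\cC$ be connected, with $\End(X)$ semisimple and $\Hom(X,X[p])=0$ for $p<0$. Then some object of $G_\cC X$ lies in a shift of a $J$-heart, for some Dynkin subset $J$.
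\end{theorem}
\begin{proof}
For $Y\in G_\cC X$, let $b$ and $t$ be the lowest and highest degrees of its $\cA$-cohomology, and put $x=dH^t_\cA Y$. By Lemma \ref{Zariski}(1), the triples
\[
\Big(t-b,\ \sum_iz(x)_i,\ |J(x)|\Big)
\]
have a lexicographic minimum. We may assume that $X$ attains it and that $t>b$. From now on $b$, $t$, $x$, $z=z(x)$ and $J=J(x)$ refer to $X$. Choose a $J$-heart $\cB$ containing all $H^i_\cA X$, and let $H^i$ denote $\cB$-cohomology. Thus $H^iX=H^i_\cA X$.

Call $Y\in G_\cC X$ \emph{admissible} if $H^iY=0$ for $i\notin[b,t]$, if $dH^tY\equiv x$ modulo $\ZZ^J$, and if $H^bY$ is clean (possibly zero). In steps (i) and (ii), $Y$ is admissible and $M=H^tY$.

(i) \emph{For every $w\in W_J$ we have $d(g_w(M/M_w))=z+y$, where $y$ is supported on $J$ and $y_j>0$ for all $j\in J$.}

Since $H^bY$ is clean, Lemma \ref{chamber} shows that $g_wY$ has $\cA$-cohomology in degrees $[b,t]$, with $g_w(M/M_w)$ in degree $t$. This object is nonzero by the minimality of $t-b$. Its vector $x'$ agrees with $x$ outside $J$. So $z(x')\leq z$ by Lemma \ref{Zariski}(2), and equality holds by minimality. Then $J(x')\subseteq J$, and again equality holds.

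(ii) \emph{If $i<t$ and $L=H^iY$ is clean, then $(dL,\ZZ^J)=0$ and $\Hom^*(M,L)=0$.}

First, $\Hom(M,L[1])=0$ by \eqref{spectral}. Indeed, for $i<t-1$ this space contributes to a negative self-extension of $Y$. For $i=t-1$ it contributes to the ideal of endomorphisms acting as zero on cohomology, which is nilpotent and hence zero. Thus
\[
\chi(M,L)=\hom(M,L)+\hom(L,M).
\]
Choose $w\in W_J$ such that $v=w(dL)$ satisfies $(v,\alpha_j)\leq0$ for all $j\in J$. As $L$ is clean, we have $g_wL\in\cA$, so $v\geq0$. For the same reason $\Hom(M_w,L)=0$, so $\chi(M_w,L)\leq\hom(L,M_w)\leq\hom(L,M)$. With (i) we obtain
\[
0\leq\chi(M/M_w,L)=(z,v)+\sum_{j\in J}y_j(\alpha_j,v).
\]
Every term on the right is nonpositive, so all of them vanish. Hence $v=dL$ is orthogonal to $\ZZ^J$ and to $z$. Since $dM-z$ is supported on $J$, we get $\chi(M,L)=0$. This proves (ii).

(iii) \emph{For each $c$ with $b\leq c<t$, there is an admissible object whose cohomology is clean in all degrees $\leq c$.}

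We use induction on $c$. If $c=b$, put $Y=X$. If $c>b$, let $Y$ be the object obtained for $c-1$. Put $M=H^tY$ and $K=H^cY$.

By (ii) we have $\Hom^*(M,H^iY)=0$ for all $i<c$. So any map $M\to K$ lifts to a map $M[-t]\to Y[c-t]$, and is therefore induced on cohomology by a map $Y\to Y[c-t]$. Since $c<t$, we conclude that $\Hom(M,K)=0$.

Now Lemma \ref{cleaning} applies: in case (S), condition (a) holds if $c=b$, and condition (b) holds by (i) if $c>b$. Let $h=h_m$ and $\cF=\cF_m$ be given by the lemma. Write $0\to N^i\to H^iY\to F^i\to0$ with $N^i\in{}^\perp\cF$ and $F^i\in\cF$. Then there are exact sequences
\[
0\to h(F^{i-1}[1])\to H^i(hY)\to hN^i\to0
\]
in $\cB$. We have $F^t=0$, and $hN^c$ is clean. For $i<c$ the object $hN^i$ is clean too, because $N^i$ is clean and $h^{-1}\Sigma\subseteq\cS\cup\cS[1]$. In particular $hY$ is admissible.

It remains to show that $F^i=0$ for all $i<c$. Otherwise take the least $i$ with $F^i\neq0$. Both $H^iY$ and $H^i(hY)=hN^i$ are clean. By (ii), both $dH^iY$ and $dN^i$ are orthogonal to $\ZZ^J$. Their difference $dF^i$ lies in $\ZZ^J$, so it is zero. This contradicts Lemma \ref{green}(2), and (iii) follows.

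Finally take $Y$ as in (iii) for $c=t-1$. By (ii), the nonzero object $H^tY$ has no morphisms of any degree to or from the lower cohomology of $Y$. Since $Y$ is connected, $Y\simeq H^tY[-t]$.
\end{proof}

\begin{corollary}\label{point}
In case {\rm(S)}, let $X$ have the class of a point in $K_0(\cC)$, and assume $\End(X)=k$ and $\Hom(X,X[p])=0$ for $p<0$. Then $G_\cC X$ contains a shift of the structure sheaf of a point.
\end{corollary}
\begin{proof}
Twists fix the class of a point. By Theorem \ref{reduction} we may assume that $X$ lies in a $J$-heart $\cB$ and has this class up to sign. As $dX=0$ and $X$ is indecomposable, either $X$ is a sheaf supported at a point outside $Z_J$, and we are done, or $X\in\cS$.

Let $X\in\cS$. If some $S_j$ with $j\in J$ is a quotient of $X$, then it is not a subobject, because $\End(X)=k$. So we may replace $X$ by $\tw_{S_j}^{-1}X\in\cS$. By the dual of the first paragraph of the proof of Lemma \ref{cleaning}, successive replacements form a reduced word in the finite group $W_J$. Hence we may assume that no $S_j$ is a quotient of $X$.

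The Euler characteristic of $X\otimes\cL$ counts the composition factors of $X$ other than the $S_j$, so there is exactly one such factor. If the subobject $H^{-1}_\cA(X)[1]$ were nonzero, it would contain this factor. The quotient $H^0_\cA X$ would then be filtered by the $S_j$, and so would be zero. This contradicts $dX=0$. Thus $X$ is a zero-dimensional sheaf of length one.
\end{proof}

\section{Tilting-connectedness for trivial extensions}\label{sec:main}

We return to the notation of Section \ref{sec:frames}. The main theorem will follow from the next proposition.

\begin{proposition}\label{compare}
Let $\iota'$ be a frame satisfying {\rm(F3)}. Then there are $\beta\in G$, integers $j$ and $s$, and an autoequivalence $\psi$ of $\cD$ with $\psi\cH=\cH[s]$, such that $\beta\iota'X\simeq\iota(\psi X)(j)$ for all $X\in\cD$.
\end{proposition}

Suppose that we have found $\beta$ and $j$ with $\beta\iota'\cD\subseteq(\iota\cD)(j)$. Then $\beta\iota'\simeq(\iota\psi)(j)$ for a fully faithful triangle functor $\psi$. Applying $-\otimes^{\mathbf L}_AB$ to (F2) shows that $\psi$ is an equivalence. So in each case we have to establish this inclusion and to locate $\psi\cH$.

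\begin{lemma}
Proposition \ref{compare} holds in case {\rm(Q)}.
\end{lemma}
\begin{proof}
Let $S_1,\dots,S_n$ be the simple $kQ$-modules. By \eqref{CY hom} and (F2), the objects $F\iota'S_i$ are spherical and form a simple-minded collection in $\cC$. So they are the simple objects of a length heart \cite{KY}. Let $\cA$ be the heart obtained in this way from $\iota$. We are in case (L), and the elements of $G_\cC$ are induced by elements of $G$.

The object $\bigoplus_iF\iota'S_i$ is connected since $Q$ is. By Theorem \ref{reduction} there are $\beta\in G$ and $s'\in\ZZ$ such that all $F\beta\iota'S_i$ lie in $\cA[s']$. They generate a heart contained in $\cA[s']$, so they are the simple objects of $\cA[s']$. Hence, up to order, the objects $\beta\iota'S_i[-s']$ are
\[
\iota S_1\{j_1\},\ \dots,\ \iota S_n\{j_n\}
\]
for some integers $j_i$.

If $\Ext^1(S_a,S_b)\neq0$, then (F1) for $\beta\iota'$ gives $j_a\geq j_b$. So there is an injective simple module $S_a$ for which $j_a$ is maximal. The objects $S'_a=S_a[-1]$ and $S'_b=L_{S_a}S_b$ $(b\neq a)$ are the simple modules of the quiver reflected at $a$. By \eqref{twist},
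\[
\sigma_{S_a}(\iota S_a\{j_a\})\simeq\iota S'_a\{j_a-1\},\qquad\sigma_{S_a}(\iota S_b\{j_b\})\simeq\iota S'_b\{j_b\}\quad(b\neq a).
\]
We repeat this step until all the $j_i$ have a common value $j$. For the resulting $\beta$ we have $\beta\iota'\cD\subseteq(\iota\cD)(j)$.

The autoequivalence $\psi$ sends the component $\ZZ Q$ to some $\ZZ Q[s]$. The indecomposables of $\cH$ are those which receive a nonzero map from $\ZZ Q$ and do not lie in $\ZZ Q[1]$. Hence $\psi\cH=\cH[s]$.
\end{proof}

For case (X) we recall a geometric model of $\cC$. Regard $\XX$ as an orbifold curve. Let $\YY$ be the total space of its canonical bundle, with zero section $e:\XX\to\YY$. The Koszul resolution shows that $\mathbf R\!\End(e_*V)$ has cohomology $B\oplus DB[-2]$. This dg algebra is formal, because on cohomology the weight of the scaling action on the fibres is half the degree. Hence $\cC$ is the category of bounded coherent complexes on $\YY$ supported on $\XX$, and $F\iota=e_*$ (cf.\ \cite{Se}). In particular $K_0(\cC)\simeq K_0(\cD)$.

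The coarse space of $\YY$ has singularities of types $A_{p_1-1},\dots,A_{p_r-1}$. In its minimal resolution, the preimage $Z$ of the zero section is a star of $(-2)$-curves. It has a central curve $C_0$ and $r$ arms, of lengths $p_i-1$. The derived McKay correspondence, in the form of \cite[Section 3]{V}, identifies $\cC$ with the category of case (S) for $Z$. It is the identity away from the weighted points, and it takes sheaves on $\YY$ to the heart ${}^{-1}\mathrm{Per}$. The simple sheaves at a weighted point become $\cO_\Delta$ and the objects $\cO_C(-1)[1]$ for $C\subseteq\Delta$, where $\Delta$ is the corresponding arm.

\begin{lemma}\label{lift}
In case {\rm(X)}, every element of $G_\cC$ is induced by an element of $G$.
\end{lemma}
\begin{proof}
The sheaf $\cO_{C_0}(m)$ is perverse and receives no nonzero map from the simple objects above. So it corresponds to a pure sheaf on $\YY$ of multiplicity one along $\XX$. Such a sheaf is $e_*L$ for a line bundle $L$, and $L$ is exceptional.

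Let $C$ lie in an arm $\Delta$. The simple sheaves at a weighted point of $\XX$ are exceptional, so the twists along $\cO_C(-1)$ and $\cO_\Delta$ come from $G$. By Lemma \ref{Laufer}, so does the twist along $\cO_C$. The formula $\tw_{\cO_C(m)}\cO_C(m+1)\simeq\cO_C(m-1)[1]$ gives all other degrees.
\end{proof}

\begin{lemma}
Proposition \ref{compare} holds in case {\rm(X)}.
\end{lemma}
\begin{proof}
Let $S$ be the simple sheaf at an unweighted point of $\XX$. Let $S_{i,a}$ $(a\in\ZZ/p_i\ZZ)$ be the simple sheaves at the $i$-th weighted point. By (F3) and \eqref{CY hom}, Corollary \ref{point} applies to $F\iota'S$. With Lemma \ref{lift} we find $\beta\in G$ such that $\Psi=F\beta\iota'$ satisfies $\Psi S\simeq\cO_u[s']$ for a point $u\in Z$ and an integer $s'$.

(i) \emph{The point $u$ lies on $C_0$ and on no other curve of $Z$.}

By (F2), the map $d\Psi:K_0(\cD)\to\ZZ^I$ is surjective. It kills $[S]$, and $|I|=1+\sum_i(p_i-1)$. So $d\Psi\cO$ and the $d\Psi S_{i,a}$ with $a\neq0$ form a basis of $\ZZ^I$.

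Since $\Hom^*(\Psi S_{i,a},\cO_u)=0$, the support of $\Psi S_{i,a}$ avoids $u$. So $d\Psi S_{i,a}$ has coefficient zero on every curve through $u$. It follows that only one curve $C$ passes through $u$, and that the $d\Psi S_{i,a}$ span the lattice of all the other curves. By \eqref{CY hom} this is the root lattice of $A_{p_1-1}\times\dots\times A_{p_r-1}$. Removing $C$ thus leaves $r\geq3$ components, so $C=C_0$.

Consequently $\cO_u=e_*S'$ for a simple sheaf $S'$ at an unweighted point. Moreover $d\Psi L$ has coefficient $\pm1$ on $C_0$ for every line bundle $L$.

(ii) \emph{We can change $\beta$ so that, up to shifts, the $\Psi S_{i,a}$ are exactly the simple sheaves at the weighted points of $\YY$.}

On $\YY$, the object $X_i=\bigoplus_a\Psi S_{i,a}$ has finite support. It is connected, so it is supported at a single point $u_i$. By the comparison of lattices in (i), $u_i$ has weight $p_i$, and $u_1,\dots,u_r$ are all the weighted points.

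The complexes supported at $u_i$ form a category of kind (L). Its twists come from $G$ and fix the objects supported away from $u_i$. By Theorem \ref{reduction} we may assume that $X_i$ is a shift of a sheaf. Its class is $[\Psi S]=[e_*S]$, so this sheaf has length $p_i$. It has $p_i$ pairwise nonisomorphic nonzero summands, which must then be the simple sheaves at $u_i$.

(iii) \emph{For every line bundle $L$, the object $\Psi L$ is a shift of $e_*L'$ for a line bundle $L'$.}

Consider one of the points $u,u_1,\dots,u_r$. By (ii) and \eqref{CY hom}, the morphisms of all degrees from $\Psi L$ to the simple sheaves at this point have total dimension $2$. So the minimal free resolution of $\Psi L$ there has total rank $2$. As $\Psi L$ is supported on $\XX$, it is a shift of a pure one-dimensional sheaf near this point. Hence exactly one cohomology sheaf of $\Psi L$ has one-dimensional support, and by (i) its multiplicity is one.

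Since $\Psi L$ is spherical, all its cohomology sheaves are rigid by \eqref{spectral}. Mukai's lemma \cite[Lemma 2.7]{HMS} says that a subsheaf $K'$ of a rigid sheaf $K$ is rigid if $\Hom(K',K/K')=0$. Apply it to the maximal zero-dimensional subsheaf $K'$ of a cohomology sheaf. This $K'$ is supported at unweighted points, so $\chi(K',K')=0$, and rigidity forces $K'=0$. This proves (iii).

We now have $\beta\iota'S\simeq\iota S'(j)[s]$ and $\beta\iota'L\simeq\iota L'(j_L)[s_L]$ for suitable integers. By (F1), for any frame $\iota''$ the space $\Hom(\iota''L,\iota''S(m)[p])$ is nonzero exactly for $(m,p)=(0,0)$ and $(1,-1)$. The same holds with $L',S'$ in place of $L,S$. Hence $j_L=j$ and $s_L=s$.

Line bundles generate $\cD$, so $\beta\iota'\cD\subseteq(\iota\cD)(j)$. The functor $\psi[-s]$ sends line bundles to line bundles. It therefore sends simple sheaves, which are cones of nonzero maps between line bundles, to sheaves. So $\psi\cH\subseteq\cH[s]$, and these two hearts coincide.
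\end{proof}

This completes the proof of Proposition \ref{compare}. Combining it with Proposition \ref{frame exists} and Lemma \ref{in a frame}, we obtain all tilting complexes.

\begin{theorem}\label{classification}
In cases {\rm(Q)} and {\rm(X)}, the tilting complexes over $A=T(B)$ are exactly the complexes $\beta(U\otimes^{\mathbf L}_BA)[s]$, where $\beta\in G$, $s\in\ZZ$ and $U$ is a tilting object of $\cH$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Lambda$ is derived equivalent to a Dynkin quiver $Q$, then $T(kQ)$ is representation-finite, and it is tilting-connected by \cite[Theorem 1.2]{Ai}. Otherwise we may assume that $A=T(B)$ as in case (Q) or (X).

Let $n\geq3$, and write a tilting complex as $\beta(\iota U)[s]$ by Theorem \ref{classification}. Lemma \ref{in a frame} and Proposition \ref{reachable} give
\[
\beta(\iota U)[s]\sim\beta(A)[s]\sim A.
\]

If $n=2$, then $B$ is an $m$-Kronecker algebra with $m\geq2$, and $A$ is not tilting-connected by \cite{Ai2}. Here is a short argument. The Euler form on $K_0(\proj A)\otimes\mathbb R$ has matrix $\left(\begin{smallmatrix}2&m\\m&2\end{smallmatrix}\right)$. So the vectors of positive square form two opposite cones, and vectors in different cones pair negatively. A tilting complex $T_1\oplus T_2$ has connected endomorphism algebra, so all $\chi(T_a,T_b)$ are positive. Hence $[T_1]$ and $[T_2]$ lie in the same cone. An irreducible mutation keeps one summand and so preserves this cone. Therefore $A\not\sim A[1]$.
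\end{proof}

\begin{example}
(1) Let $A$ be a connected symmetric algebra of Loewy length three whose Ext-graph is bipartite, multiple edges being allowed. Then $A$ is Morita equivalent to $T(kQ)$ for a bipartite orientation $Q$ of the graph. So $A$ is tilting-connected unless the graph consists of two vertices joined by at least two edges.

(2) The trivial extension of $1\rightrightarrows2\rightrightarrows3$ is wild and tilting-connected. Its idempotent subalgebra at the vertices $1$ and $2$ is not tilting-connected.

(3) The trivial extension of every canonical algebra with at least three simple modules is tilting-connected, whatever the weights and parameters.
\end{example}

\end{document}
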